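# A short proof of the small model theorem for the unary negation fragment with equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danielski and Kieroński proved that satisfiable sentences of the unary negation fragment with arbitrarily many equivalence relations have models of doubly exponential size. We give a short, self-contained proof. Each element is written as the tuple of names of its equivalence classes, and the finite model is obtained from a tree-like one by a single identification of names. The argument also covers the full guarded negation fragment with equivalences outside guards, whose finite satisfiability problem they left open.

## 1 Introduction

The unary negation fragment of first-order logic, UNFO, permits negation only in front of formulas with at most one free variable. It contains modal logic and unions of conjunctive queries. Ten Cate and Segoufin [4], who introduced it, showed that it has the finite model property and a 2-ExpTime-complete satisfiability problem. UNFO cannot say that a relation is an equivalence, which motivates the extension UNFO+EQ, where some binary symbols must be interpreted in this way.

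Danielski and Kieroński [5] showed that UNFO+EQ has the finite model property with a doubly exponential bound. They first make a tree-like model regular and then proceed by induction on the number of equivalences. At each level they build layered components, join copies of them, and verify that closing the equivalences transitively creates no forbidden pattern.

Our proof needs no regular model, no induction on the equivalences and no transitive closure. We represent an element by a tuple of *names*, and call two elements $E_i$-equivalent when their $i$-th names coincide. Under any identification of names the $E_i$ remain equivalences, and elements keep their witnesses. It remains to identify names without creating a small forbidden pattern. A greedy colouring and a short induction on a tree achieve this. The proof of the small model theorem relies on no outside result.

**Related work.** General satisfiability for UNFO+EQ is decidable by results on transitive relations [1, 12]. The method of [5] was extended to transitive relations in [6]. Both [5] and [6] treat guarded negation only for one-dimensional formulas. Without equivalences, the small model theorem for guarded negation [3] rests on the Rosati covers of Bárány, Gottlob and Otto [2]. Fiuk [8] has given a simple probabilistic proof for the guarded fragment, a logic that cannot forbid arbitrary conjunctive patterns. If equivalences may serve as guards, two of them already make the guarded fragment undecidable [9].

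Our ingredients have the following origins.

- Representing equivalences by equality of coordinates is familiar from epistemic logic [7].
- Our key lemma is a quantitative form, for bounded treewidth, of the restricted duality theorem of Nešetřil and Ossona de Mendez [14, 15], which Madelaine [13] extended to relational structures. The plan of colouring so that any few colours span a shallow forest, and treating each set of colours separately, is theirs. In place of their cores we use types of short queries, which gives the doubly exponential bound.
- The colouring is essentially the one used for bounded treewidth by Pilipczuk and Siebertz [16].
- Quotients by colours and query types were used to build finite models over binary signatures in [10, 11].

**Organization of the paper.** Section 2 introduces the normal form, names and tree-like models. Section 3 proves the small model theorem. Section 4 extends it to guarded negation, and Section 5 contains closing remarks.

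## 2 Preliminaries

### 2.1 Logics and structures

A signature consists of finitely many *base* relation symbols of positive arity and binary symbols $E_1,\dots,E_k$. Structures are non-empty and always interpret the $E_i$ as equivalences. The domain of $\mathfrak A$ is denoted $A$. The formulas of UNFO+EQ are built from atoms, including equalities, using $\wedge$, $\vee$, $\exists$, and negation of formulas with at most one free variable. A formula is *positive* if it contains no negation. We write $|\varphi|$ for the length of $\varphi$. As free variables can be existentially quantified, we consider satisfiability of sentences only.

### 2.2 Normal form and witnesses

A sentence is in *normal form* if it has the shape

$$\psi \;=\; \forall x\,\exists\bar y\;\alpha(x,\bar y)\;\wedge\;\neg\exists\bar z\;\beta(\bar z), \tag{1}$$

where $\alpha$ and $\beta$ are positive and quantifier-free. If $\alpha(a,\bar w)$ holds, we call $\bar w$ *witnesses* for $a$. The next lemma is the usual renaming of subformulas, due to Scott.

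**Lemma 2.1.** *For every UNFO+EQ sentence $\varphi$ there is a normal form sentence $\psi$ of length $O(|\varphi|)$, with additional base symbols, such that $\psi$ implies $\varphi$ and every model of $\varphi$ expands to a model of $\psi$.*

*Proof.* Start from $\neg\neg\varphi$ and rewrite each negated sentence $\neg\theta$ as $\exists x\,\neg(x=x\wedge\theta)$. Now repeatedly pick a subformula $\neg\theta(x)$ with $\theta$ positive, replace it by $N(x)$ for a fresh symbol $N$, and put aside the sentences

$$\forall x\,(N(x)\vee\theta(x)),\qquad \neg\exists x\,(N(x)\wedge\theta(x)).$$

Together they say that $N$ is the complement of $\theta$. In the end a positive sentence remains. Conjoin it with the sentences of the first kind under one $\forall x$, and merge those of the second kind into one negated disjunction. Pulling out the existential quantifiers gives (1). ∎

### 2.3 Named structures

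A structure is *named* if its elements are tuples $a=(a[0],\dots,a[k])$ over some set of *names*, and for $1\le i\le k$,

$$E_i(a,b)\iff a[i]=b[i].$$

Every structure is isomorphic to a named one in which each element has $k+1$ distinct names: send $a$ to $((0,a),(1,[a]_{E_1}),\dots,(k,[a]_{E_k}))$.

A *fact* is an expression $R(v_1,\dots,v_r)$, where $R$ is a symbol and $v_1,\dots,v_r$ are names, $r\ge1$. The *size* of a set of facts is the sum of their arities. Maps on names act coordinatewise on tuples and facts. A *homomorphism* from a set of facts $Q$ to a set of facts $M$ is a map $g$ on names with $g(Q)\subseteq M$.

A named structure $\mathfrak A$ is determined by its set of facts $F(\mathfrak A)$, which consists of

- $D(a)$ for each $a\in A$, where $D$ is a new symbol of arity $k+1$;
- $R(a_1,\dots,a_r)$, read as a fact of arity $r(k+1)$, for each tuple $(a_1,\dots,a_r)$ of each base relation $R$.

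There are no facts for the $E_i$. For any map $f$ on the names of $\mathfrak A$, we let $f(\mathfrak A)$ be the named structure whose set of facts is $f(F(\mathfrak A))$. Its domain is $f(A)$, and its $E_i$ are equivalences by definition.

**Lemma 2.2.** *Let $\mathfrak A,\mathfrak B$ be named structures and let $\mathfrak A\models\gamma(\bar a)$, with $\gamma$ positive and quantifier-free. There is a set $Q\subseteq F(\mathfrak A)$ of size at most $(k+1)(|\bar a|+|\gamma|)$ such that $\mathfrak B\models\gamma(g(\bar a))$ for every homomorphism $g:Q\to F(\mathfrak B)$. In particular, homomorphisms $F(\mathfrak A)\to F(\mathfrak B)$ preserve $\gamma$.*

*Proof.* Let $Q$ consist of the facts $D(a)$ for $a$ in $\bar a$ and the facts for the base atoms of $\gamma$ true at $\bar a$. Then $g(\bar a)$ is a tuple of elements of $\mathfrak B$, and these atoms stay true. The other true atoms, of the form $E_i(a,a')$ or $a=a'$, assert equalities between names, which every map preserves. As $\gamma$ is positive, it stays true. ∎

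### 2.4 Tree-like models

**Definition 2.3.** A set of facts whose names are natural numbers has *width at most $n$* if there is a graph on its names such that:

- (w1) distinct names occurring in the same fact are adjacent;
- (w2) every name has fewer than $n$ smaller neighbours, and these are pairwise adjacent.

This is bounded treewidth, expressed by an elimination order. The standard unravelling provides it.

**Lemma 2.4.** *A satisfiable normal form sentence $\psi$ has a named model $\mathfrak T$ such that $F(\mathfrak T)$ has width at most $n=(k+1)|\psi|$.*

*Proof.* Take a named model $\mathfrak A$ of $\psi$ in which each element has $k+1$ distinct names. We build $\mathfrak T$ in steps, together with a homomorphism $h:F(\mathfrak T)\to F(\mathfrak A)$. Each step has a *bag* of at most $n$ names, which contains the names of all facts added in that step.

We start with the single fact $D(0,\dots,k)$ and the bag $\{0,\dots,k\}$, and let $h$ send $(0,\dots,k)$ to any element of $\mathfrak A$. We then serve the elements of $\mathfrak T$ in order of creation. To serve $b$, choose witnesses $\bar w$ for $a=h(b)$, and let $\mathfrak W$ be the substructure of $\mathfrak A$ on $a,\bar w$. Let $\iota$ send each $a[i]$ to $b[i]$, and the other names of $\mathfrak W$ to distinct new numbers, larger than all used so far. Add the facts $\iota(F(\mathfrak W))$, extend $h$ by $h(\iota(u))=u$, and take the range of $\iota$ as the bag.

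Each step adds finitely many elements, so in the limit every element $b$ has been served. By Lemma 2.2 it has the witnesses $\iota(\bar w)$. No tuple of $\mathfrak T$ satisfies $\beta$, as its image under $h$ would satisfy $\beta$ in $\mathfrak A$. Hence $\mathfrak T\models\psi$.

Call two distinct names adjacent if they share a bag. Then (w1) holds. Let $u<v$ be adjacent and consider the first bag containing both. If $v$ were not new in this bag, then neither would $u$ be. Both would then be names of the served element, and so would share an earlier bag. Thus all smaller neighbours of $v$ lie in the bag in which $v$ is new, which gives (w2). ∎

## 3 Small model theorem for UNFO+EQ

**Theorem 3.1.** *If a UNFO+EQ sentence $\varphi$ has a model, then it has one with at most $2^{2^{p(|\varphi|)}}$ elements, for a fixed polynomial $p$.*

We derive the theorem from a lemma in which the equivalences play no role.

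**Lemma 3.2.** *Let $M$ be a set of facts of width at most $n$ that uses at most $n$ symbols. There is a map $f$ on its names, taking $2^{2^{O(n^2\log n)}}$ values, such that every $Q\subseteq f(M)$ of size at most $n$ has a homomorphism to $M$.*

*Proof of Theorem 3.1.* Restrict the signature to the symbols of $\varphi$ and let $\psi$ be given by Lemma 2.1. Take $\mathfrak T$ and $n=(k+1)|\psi|=O(|\varphi|^2)$ from Lemma 2.4. Apply Lemma 3.2 to $M=F(\mathfrak T)$ and put $\mathfrak B=f(\mathfrak T)$. The elements of $\mathfrak B$ are $(k+1)$-tuples of values of $f$, so there are $2^{2^{O(n^2\log n)}}$ of them.

Each element of $\mathfrak B$ has the form $f(b)$ with $b\in T$, and $f$ maps witnesses for $b$ to witnesses for $f(b)$. Suppose that $\mathfrak B\models\beta(\bar a)$. The set $Q\subseteq f(M)$ given by Lemma 2.2 has size at most $n$, so there is a homomorphism $g:Q\to M$. Then $\mathfrak T\models\beta(g(\bar a))$, a contradiction. Hence $\mathfrak B$ satisfies $\psi$, and therefore $\varphi$. ∎

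It remains to prove Lemma 3.2. Fix $M$ and a graph as in Definition 2.3.

### 3.1 Colours and branches

Call a path in the graph *descending* if its names decrease. By (w2), the descending paths with at most $n$ edges that start at $v$ reach at most $\sum_{i=1}^n(n-1)^i<n^n$ other names. Colour the names in increasing order with $n^n$ colours, giving each $v$ a colour $c(v)$ different from the colours of all these names. Then every descending path with $n+1$ vertices carries $n+1$ different colours.

A *palette* is a non-empty set $P$ of at most $n$ colours. Let $V_P$ be the set of names with colours in $P$. The *$P$-parent* of $v\in V_P$ is the largest of its smaller neighbours in $V_P$, if there is one. A *$P$-branch* is a sequence $(v_1,\dots,v_d)$ in $V_P$, possibly empty, in which $v_1$ has no $P$-parent and each $v_i$ is the $P$-parent of $v_{i+1}$. Every $v\in V_P$ is the last entry of exactly one $P$-branch, denoted $\mathrm{br}_P(v)$.

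**Claim 3.3.** *Every $P$-branch has length at most $n$. If the names of a fact of $M$ all belong to $V_P$, then they all lie on the $P$-branch of the largest of them.*

*Proof.* A reversed $P$-branch is a descending path with at most $n$ colours, so it has at most $n$ vertices.

For the second statement it suffices, by (w1), to show that every smaller neighbour $u\in V_P$ of a name $v\in V_P$ lies on $\mathrm{br}_P(v)$. We use induction on $v$. Let $v'$ be the $P$-parent of $v$. If $u\ne v'$, then $u<v'$, and $u$ is adjacent to $v'$ by (w2). So $u$ lies on $\mathrm{br}_P(v')$, which is a prefix of $\mathrm{br}_P(v)$. ∎

### 3.2 Identifying the names

A *short query* is a formula $\exists y_1\dots y_n\,\chi$, where $\chi$ is a conjunction of atoms with at most $n$ argument positions in total, using the symbols of $M$ and variables among $x_1,\dots,x_n,y_1,\dots,y_n$. Queries are evaluated in the whole of $M$, viewed as a relational structure on its names.

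The *type* $\mathrm{tp}(\bar v)$ of a tuple of $d\le n$ names consists of the number $d$ and the set of short queries, with free variables among $x_1,\dots,x_d$, that are true at $\bar v$. The type of a tuple determines the types of its prefixes.

For $v\in V_P$ let $t_P(v)=\mathrm{tp}(\mathrm{br}_P(v))$. We define

$$f(v)=\Big(c(v),\ \big(t_P(v)\big)_{P\ni c(v)}\Big),$$

where $P$ ranges over the palettes containing $c(v)$.

### 3.3 Correctness of the construction

Let $Q\subseteq f(M)$ be non-empty and of size at most $n$. Choose one preimage in $M$ for each fact of $Q$. These preimages form a set $Q_0$ of size at most $n$, so the colours of its names form a palette $P$. Put $S=t_P(Q_0)$. This is a set of facts of size at most $n$ whose names are types. Since $t_P(v)$ is a component of $f(v)$, there is a homomorphism from $Q=f(Q_0)$ to $S$. It therefore suffices to find a homomorphism $S\to M$.

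The types of $P$-branches form a rooted tree of depth at most $n$. Its root is the type of the empty branch, and the parent of $\mathrm{tp}(v_1,\dots,v_d)$ is $\mathrm{tp}(v_1,\dots,v_{d-1})$. For a node $\tau$ of depth $d$, let $\tau_1,\dots,\tau_d$ be the nodes of depths $1,\dots,d$ on the path from the root to $\tau$. Thus $t_P(v_i)=\tau_i$ for every $P$-branch $(v_1,\dots,v_d)$ of type $\tau$.

For each $R(\bar u)\in Q_0$, *attach* the fact $R(t_P(\bar u))\in S$ to the node $t_P(\max\bar u)$. By Claim 3.3, a fact attached to $\tau$ has all its names among $\tau_1,\dots,\tau_d$. Let $S_\tau$ be the set of facts attached to nodes of the subtree rooted at $\tau$. Each name in $S_\tau$ then lies in this subtree or is one of $\tau_1,\dots,\tau_d$.

**Claim 3.4.** *For every $P$-branch $\bar v=(v_1,\dots,v_d)$ of type $\tau$ there is a homomorphism $S_\tau\to M$ that sends $\tau_i$ to $v_i$ for all $i$.*

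*Proof.* We use induction on $\tau$, from the leaves to the root. Split $S_\tau$ into *pieces*: the single facts attached to $\tau$, and the sets $S_\rho$ for the children $\rho$ of $\tau$. Different pieces share only names among $\tau_1,\dots,\tau_d$, whose images are prescribed. So we may treat each piece $X$ separately.

The statement "there is a homomorphism $X\to M$ sending $\tau_i$ to $x_i$ for all $i$" is expressed by a short query: take the conjunction of the facts of $X$, and replace each $\tau_i$ by $x_i$ and the other names by quantified variables. Its truth at $\bar v$ depends only on the type of $\bar v$. Hence **it is enough to verify it for one branch of type $\tau$, which we may choose depending on $X$.**

- If $X$ is a single fact $R(t_P(\bar u))$ attached to $\tau$, choose $\mathrm{br}_P(\max\bar u)$. All entries of $\bar u$ lie on this branch, so the prescribed map sends the fact back to $R(\bar u)\in M$.
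- If $X=S_\rho$, take any $P$-branch of type $\rho$ and apply the inductive hypothesis to it. Deleting its last entry gives the required branch of type $\tau$. ∎

For the empty branch the claim gives a homomorphism $S\to M$, as required.

### 3.4 Size of models and complexity

A short query is specified by saying, for each of $n$ argument positions, whether it is used, which variable fills it, and which symbol, if any, opens a new atom there. So the number of short queries is at most $q=(2n(n+1)+1)^n$, and the number of types is at most $(n+1)2^q$. There are $n^n$ colours and at most $n^{n^2}$ palettes. Hence $f$ takes at most

$$n^n\cdot\big((n+1)2^{q}\big)^{n^{n^2}}=2^{2^{O(n^2\log n)}}$$

values. This completes the proofs of Lemma 3.2 and Theorem 3.1.

**Corollary 3.5.** *Satisfiability and finite satisfiability for UNFO+EQ coincide and are 2-ExpTime-complete.*

*Proof.* They coincide by Theorem 3.1. Hardness holds already for UNFO [4]. The upper bound for general satisfiability is known from [1, 12], and we derive it again in Theorem 4.2. ∎

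## 4 Guarded negation with equivalences

In the guarded negation fragment, GNFO [3], negation occurs in the form $\gamma\wedge\neg\theta$, where the *guard* $\gamma$ is an atom containing all free variables of $\theta$. The logic BGNFO+EQ adds the equivalences $E_i$ and requires every guard to be a base atom or an equality. The following theorem was proved in [5] for one-dimensional sentences, and finite satisfiability for the full logic was posed there as a problem.

**Theorem 4.1.** *Theorem 3.1 holds for all BGNFO+EQ sentences.*

*Proof.* Lemma 3.2 is used unchanged. The other steps need the following additions.

*Normal form.* A subformula $x=y\wedge\neg\theta(x,y)$ is equivalent to $x=y\wedge\neg\theta(x,x)$, so equality guards reduce to unary negation, which we treat as before. Consider $R(\bar u)\wedge\neg\theta$ with $\theta$ positive. Take a tuple $\bar x$ of distinct new variables of the length of $\bar u$, and rename the free variables of $\theta$ to obtain $\theta'(\bar x)$ with $\theta'(\bar u)=\theta$. Replace $\neg\theta$ by $N(\bar u)$ for a fresh $N$, and put aside

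$$\forall\bar x\,\big(R(\bar x)\to N(\bar x)\vee\theta'(\bar x)\big),\qquad\neg\exists\bar x\,\big(N(\bar x)\wedge\theta'(\bar x)\big).$$

These sentences force $N$ to agree with $\neg\theta'$ on $R$, and they hold when $N$ is the complement of $\theta'$. So Lemma 2.1 remains true if we allow in (1) additional conjuncts

$$\forall\bar x\,\big(R(\bar x)\to\exists\bar y\,\alpha'(\bar x,\bar y)\big), \tag{2}$$

where $R$ is a base symbol, the variables $\bar x$ are distinct, and $\alpha'$ is positive and quantifier-free.

*Tree-like model.* In the proof of Lemma 2.4 we also serve, for each conjunct (2), each $R$-tuple $\bar b$ of $\mathfrak T$. Here $\mathfrak W$ is the substructure of $\mathfrak A$ on $h(\bar b)$ and witnesses for it. The names of $\bar b$ lie in one bag, and $h$ is injective on every bag. We can therefore define $\iota$ on the names of $h(\bar b)$ by $\iota(h(\bar b))=\bar b$, and send the other names to new numbers. The old names of the new bag again lie in one earlier bag, so the proof of (w2) still applies.

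*Finite model.* Every $R$-tuple of $f(\mathfrak T)$ is the image of an $R$-tuple of $\mathfrak T$, and inherits its witnesses by Lemma 2.2. So $f(\mathfrak T)$ satisfies the conjuncts (2) as well. ∎

**Theorem 4.2.** *Satisfiability and finite satisfiability for BGNFO+EQ coincide and are 2-ExpTime-complete.*

*Proof.* They coincide by Theorem 4.1. Satisfiability for GNFO is 2-ExpTime-complete [3], so it suffices to reduce to it in polynomial time.

As above, we may assume that every negation in $\varphi$ has a base guard or exactly one free variable. Replace each variable $x$ by a block $x[0],\dots,x[k]$, multiplying the arities of the base symbols by $k+1$. Translate $E_i(x,y)$ as $x[i]=y[i]$, and $x=y$ as $\bigwedge_i x[i]=y[i]$. Relativize the quantifiers to $D$, guard each unary negation $\neg\theta(x)$ by $D(x)$, and add the conjunct $\exists x\,D(x)$. Base guards remain guards, so the result $\varphi^*$ is a GNFO sentence.

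If $\mathfrak A$ is a named model of $\varphi$, then $F(\mathfrak A)$ is a model of $\varphi^*$. Conversely, in any model of $\varphi^*$ the tuples in $D$, with the base relations among them, form a named model of $\varphi$. Both statements follow by induction on subformulas. ∎

This translation also allows one to deduce Theorems 3.1 and 4.1 from the small model theorem for GNFO, and thus from the covers of [2]. Our proof does not use that theorem, and gives it for relational signatures as the case $k=0$.

## 5 Conclusion

Once elements are written as tuples of class names, the small model theorem for UNFO+EQ reduces to Lemma 3.2, an elementary statement about sets of facts of bounded width. The same lemma settles finite satisfiability for guarded negation with equivalences outside guards. The method does not cover arbitrary transitive relations: they cannot be represented by equality of names, and with them the finite model property fails [6].
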